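\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\BMO}{\mathrm{BMO}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp nonlinear stability at the Eckhaus boundary\\ for reflection symmetric pattern forming systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic equilibria of the real Ginzburg-Landau equation are known to remain stable at the Eckhaus boundary if the Fourier transform of the perturbation is small in $L^1\cap L^\infty$. The same has been conjectured for general pattern forming systems. We prove this for reflection symmetric semilinear parabolic systems on the line, including the Swift-Hohenberg equation, and determine how much localization is needed. It suffices that the perturbation is small in $L^2\cap L^\infty$ and that its phase component is small in $\BMO^{-1}$. Small integrable perturbations converge to a nonlinear self-similar profile. On the other hand, at a nondegenerate boundary point there is a solution which emanates from the pattern at $t=-\infty$. The pattern is therefore stable against small perturbations in $L^p\cap L^\infty$ if and only if $p=1$. The space $\BMO^{-1}$ cannot be enlarged within the Triebel-Lizorkin scale, and for the Ginzburg-Landau equation $L^2$ cannot be replaced by any $L^p$ with $p>2$.
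\end{abstract}

\section{Introduction}

The real Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_tA=\partial_x^2A+A-A|A|^2,\qquad x\in\R,\quad A(x,t)\in\mathbb C,
\end{equation}
has the periodic equilibria $A_q=\sqrt{1-q^2}\,e^{iqx}$. They lose their spectral stability when $q^2$ crosses the Eckhaus boundary $1/3$, cf.\ \cite{Eck}. Inside the stable band the nonlinear theory is well developed. Localized perturbations decay diffusively \cite{CEE,BK92}, also in systems without gauge symmetry \cite{Sch,SSSU,JNRZ}, and stability holds even against perturbations which are merely bounded \cite{HRS,dR}.

On the boundary itself the critical curve of eigenvalues has a quartic tangency. This case was treated by Guillod, Schneider, Wittwer and Zimmermann \cite{GSWZ}. Their main theorem shows that a perturbation $V_0$ of $A_{\sqrt{1/3}}$ decays like $t^{-1/4}$ if $\|\widehat V_0\|_{L^1}+\|\widehat V_0\|_{L^\infty}$ is small. They derive the effective equation
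\begin{equation}\label{lim}
\partial_t\Phi=-\nu\partial_x^4\Phi+\beta\partial_x(\Phi_x^2)
\end{equation}
for the phase and construct its small self-similar solutions, without proving convergence to them. They also conjecture that their theorem extends to general pattern forming systems. The recent work \cite{Buk} concerns another type of Eckhaus boundary, with three quadratic tangencies in the planar complex Ginzburg-Landau equation.

Equation \eqref{lim} is invariant under $\Phi\mapsto\eps\Phi(\eps x,\eps^4t)$. This scaling multiplies the $L^p$-norm of the initial condition by $\eps^{1-1/p}$, and it preserves the norms of
\[
L^1\subset\{g:\widehat g\in L^\infty\}\subset\BMO^{-1}=\dot F^{-1}_{\infty,2}\subset\dot F^{-1}_{\infty,r}\subset\dot F^{-1}_{\infty,\infty}=\dot B^{-1}_{\infty,\infty},\qquad 2<r<\infty .
\]
We show that stability holds up to $\BMO^{-1}$ and fails beyond it. We do so for systems
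\begin{equation}\label{sys}
\partial_tu=P(\partial_x)u+f(u),\qquad P(\partial_x)=\sum_{j=0}^NP_j\partial_x^{2j},\qquad u(x,t)\in\R^d .
\end{equation}
Here $f$ is smooth, $N\ge1$, the $P_j$ are real matrices, and the eigenvalues of $(-1)^NP_N$ have negative real part. Let $U$ be a nonconstant $\ell$-periodic equilibrium. Let $L=P(\partial_x)+f'(U)$, and let $L_k=e^{-ikx}Le^{ikx}$ act on $\ell$-periodic functions. We assume:
\begin{itemize}
\item[(H1)] There is a matrix $R$ with $R^2=I$, $RP_j=P_jR$, $f(Ru)=Rf(u)$ and $U(-x)=RU(x)$.
\item[(H2)] Zero is an algebraically simple eigenvalue of $L_0$. All other eigenvalues of the $L_k$, $|k|\le\pi/\ell$, have negative real part.
\item[(H3)] The eigenvalue of $L_k$ near zero is $\lambda(k)=-\nu k^4+\cO(k^6)$ with $\nu>0$.
\end{itemize}
By (H1) the function $\lambda$ is real and even, and $L_0$ is invertible on symmetric functions. Hence $U$ belongs to a smooth family of symmetric equilibria $U_\kappa$ of period $\ell/(1+\kappa)$. Their critical eigenvalues have the form
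\begin{equation}\label{beta}
\lambda_\kappa(k)=-\nu k^4-2\beta\kappa k^2+\cO(k^6+|\kappa|^3),
\end{equation}
which defines $\beta$. Thus $\beta\ne0$ means that the family crosses the Eckhaus boundary transversally. We denote by $U^*$ the periodic solution of $L^*U^*=0$ for which $U^*\cdot U'$ has mean value one.

The hypotheses hold with $\beta\ne0$ for \eqref{GL} at $q^2=1/3$, where $U^*\cdot V=q^{-1}\mathrm{Im}(V/A_q)$. They also hold with $\beta\ne0$ on both Eckhaus boundaries of the Swift-Hohenberg equation near onset, see Appendix \ref{appB}. Our first result is as follows.

\begin{theorem}\label{th1}
Assume (H1)--(H3). There exist $\delta,C>0$ such that for
\[
E_0:=\|V_0\|_{L^2}+\|V_0\|_{L^\infty}+\|U^*\cdot V_0\|_{\BMO^{-1}}\le\delta
\]
the solution $u=U+V$ of \eqref{sys} with $V|_{t=0}=V_0$ exists for all $t\ge0$ and satisfies
\[
\|V(t)\|_{L^2}\le CE_0,\qquad\|V(t)\|_{L^\infty}\le CE_0(1+t)^{-1/4}.
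\]
If in addition $V_0\in L^1$, then there is a number $M=\int U^*\cdot V_0\,dx+\cO(E_0^2)$ such that
\[
V(x,t)=t^{-1/4}\Psi_M(xt^{-1/4})\,U'(x)+o(t^{-1/4})\qquad(t\to\infty)
\]
uniformly in $x$. Here $\Psi_M$ is the profile of the small self-similar solution of \eqref{lim} which starts from $M$ times the Dirac mass.
\end{theorem}

Smallness of $\widehat V_0$ in $L^1\cap L^\infty$, as in \cite{GSWZ}, implies smallness of $E_0$, and so does smallness of $V_0$ in $L^1\cap L^\infty$. In contrast to the interior of the stable band, localization cannot be dropped.

\begin{theorem}\label{th2}
Assume (H1)--(H3) and $\beta\ne0$. Then \eqref{lim} has a nonzero solution $|t|^{-1/4}\Psi_*(x|t|^{-1/4})$, $t<0$, with $\Psi_*\in H^\infty$. Moreover, \eqref{sys} has a solution $U+V$ on an interval $(-\infty,t_0]$, $t_0<0$, such that
\[
V(x,t)=|t|^{-1/4}\Psi_*(x|t|^{-1/4})\,U'(x)+o(|t|^{-1/4})\qquad(t\to-\infty)
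\]
uniformly in $x$, and $\|V(t)\|_{L^p}\le C_p|t|^{-\frac14(1-\frac1p)}$ for all $1<p\le\infty$.
\end{theorem}

We call $U$ \emph{unstable} w.r.t.\ a norm if there are an $\eta>0$ and Schwartz functions $V_0$ of arbitrarily small norm whose solutions satisfy
\begin{equation}\label{escape}
\inf_{x_0\in\R}\|u(t)-U(\cdot+x_0)\|_{L^\infty}\ge\eta\qquad\text{for some }t>0 .
\end{equation}

\begin{theorem}\label{th3}
Assume (H1)--(H3) and $\beta\ne0$, and consider the norms
\[
\|V_0\|_{L^p}+\|V_0\|_{L^\infty}+\|U^*\cdot V_0\|_{\dot F^{-1}_{\infty,r}},\qquad1\le p\le\infty,\quad2\le r\le\infty .
\]
{\rm a)} If $p>1$ and $r>2$, then $U$ is unstable.

\noindent{\rm b)} For \eqref{GL} the equilibrium $A_{\sqrt{1/3}}$ is also unstable if $p>2$ and $r=2$.
\end{theorem}

Theorem \ref{th1} gives stability for all remaining pairs $(p,r)$. For \eqref{GL}, stability therefore holds if and only if $p=1$, or $p\le2$ and $r=2$. We do not follow the unstable solutions after they have left a fixed neighborhood of $U$, and we do not treat systems without reflection symmetry.

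The proof of Theorem \ref{th1} combines a modulation ansatz in the spirit of \cite{DSSS} with the mode filters of \cite{Sch}. The marginal term is controlled by a Carleson norm, an idea due to Koch and Tataru \cite{KT}; see \cite{KL} for fourth order equations.

The subcritical nature of the Eckhaus instability is classical \cite{KZ}, and self-similar blow-up for \eqref{lim} has been studied by numerical and asymptotic methods \cite{BB,EGW}. We know of no earlier existence proof for $\Psi_*$. Ours uses positivity in Fourier space, as in \cite{MS}, and a fixed point argument for monotone functions, cf.\ \cite{HQWW} for a fluid model. The unstable directions of $\Psi_*$ are handled by topological shooting, as in \cite{BK94,MZ}. The initial conditions in Theorem \ref{th3}\,a) are modelled on the norm inflation examples of \cite{BP,Yo}.

Section \ref{sec2} contains the expansion which leads to \eqref{lim}. In Section \ref{sec3} it is turned into an exact system for a phase and a damped remainder. Theorem \ref{th1} is proved in Section \ref{sec4}, and Theorems \ref{th2} and \ref{th3} in Section \ref{sec5}. The profiles are constructed in Appendix \ref{appA}.

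\medskip\noindent{\bf Notation.}
We write $\widehat g(k)=\frac1{2\pi}\int g(x)e^{-ikx}dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The multiplier with symbol $\chi(k)$ is $\chi(D)$, and the spectrum of a function is the support of its Fourier transform. For periodic functions $\langle g,h\rangle=\ell^{-1}\int_0^\ell g\cdot h\,dx$. We set $\|h'\|_{\BMO^{-1}}=\|h\|_{\BMO}=\sup_I(|I|^{-1}\int_I|h-h_I|^2)^{1/2}$, where $h_I$ is the mean of $h$ over the interval $I$. Splitting $\widehat g$ at $|k|=1/|I|$ shows $\|g\|_{\BMO^{-1}}\le C\|\widehat g\|_\infty\le C\|g\|_1$. Of the spaces $\dot F^{-1}_{\infty,r}$, cf.\ \cite{FJ}, we use only the above inclusions, the scale invariance, and the bound of the norm by $C\|(2^{-j}\|\Delta_jg\|_\infty)_j\|_{\ell^r}$, with the Littlewood-Paley blocks $\Delta_j$. Except in Appendix \ref{appB}, time is rescaled so that $\nu=1$.

\section{The formal phase equation}\label{sec2}

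A \emph{monomial} is a product $m=\prod_{i=1}^n\partial_x^{j_i}\phi$ with all $j_i\ge1$. Its \emph{weight} is $|m|=\sum_i(j_i+1)$, so that its expected decay rate is $t^{-|m|/4}$. A prime on a function of $[\phi]$ denotes the linearization in $\phi$.

\begin{lemma}\label{lemNF}
There are smooth $\ell$-periodic functions $U_m$ with $\langle U^*,U_m\rangle=0$ such that
\[
\cU[\phi]=U(x+\phi)+\sum_{2\le|m|\le6}U_m(x+\phi)\,m,\qquad G[\phi]=-\partial_x^4\phi+\beta\partial_x(\phi_x^2)
\]
satisfy, for every smooth $\phi$,
\begin{equation}\label{NF}
P(\partial_x)\cU[\phi]+f(\cU[\phi])=\cU'[\phi]G[\phi]+\Res[\phi].
\end{equation}
Here $\Res[\phi]$ is a finite sum of terms $c_m(x+\phi,\phi_x,\dots,\partial_x^5\phi)\,m$ with $|m|\ge7$, and the $c_m$ are smooth and periodic in their first argument.
\end{lemma}

\begin{proof}
{\bf a)} We first allow $G=\sum_{2\le|m|\le6}g_mm$ with unknown constants $g_m$, and expand $f(\cU)$ around $U(x+\phi)$. In
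\[
\partial_x(c(x+\phi)m)=c'm+c'\phi_xm+c\,\partial_xm
\]
the last two terms have weight larger than $|m|$. Similarly, the linearization of $m_1$ applied to $m_2$ has weight $|m_1|+|m_2|-1>\max(|m_1|,|m_2|)$. The coefficient of $m$ in \eqref{NF} therefore gives $L_0U_m-g_mU'=r_m$, where $r_m$ is determined by coefficients of lower weight. By (H2) there is exactly one solution $(U_m,g_m)$ with $\langle U^*,U_m\rangle=0$.

{\bf b)} Let $\phi^\sharp(x)=-\phi(-x)$. Then $m[\phi^\sharp](-x)=(-1)^{|m|}m[\phi](x)$. We apply \eqref{NF} to $\phi^\sharp$ and reflect, using (H1) and $R^\top U^*(-x)=-U^*(x)$. This shows that the coefficients $(-1)^{|m|}RU_m(-\cdot)$ and $(-1)^{|m|+1}g_m$ solve the same recursion. By uniqueness they equal $U_m$ and $g_m$. Only odd weights occur in $G$, that is,
\[
G=g_1\phi_{xx}-g_2\partial_x^4\phi+g_3\partial_x(\phi_x^2).
\]

{\bf c)} We have $G[\kappa x]=0$ and $\Res[\kappa x]=\cO(\kappa^4)$. Since $\cU[\kappa x]$ is symmetric and has period $\ell/(1+\kappa)$, it equals $U_\kappa+\cO(\kappa^4)$. Now linearize \eqref{NF} at $\phi=\kappa x$ in the direction $e^{ikx}$. Up to an error $\cO(k^6+|\kappa|^3)$, the function $\cU'[\kappa x]e^{ikx}$ is a Bloch eigenfunction of the linearization at $U_\kappa$ with eigenvalue $-g_1k^2-g_2k^4-2g_3\kappa k^2$. Pairing with the critical adjoint eigenfunction and comparing with \eqref{beta} gives $(g_1,g_2,g_3)=(0,1,\beta)$.
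\end{proof}

Let $J_0=\cU'[0]$ and $\cM[\phi]=\cU[\phi]-U-J_0\phi$. The linear part of \eqref{NF} is
\begin{equation}\label{NFlin}
LJ_0=-J_0\partial_x^4+\Res'[0],
\end{equation}
where $\Res'[0]$ contains only derivatives of order at least six.

\section{Preparations}\label{sec3}

\subsection{The mode filters}

Fix $k_0<\pi/(4\ell)$ so small that for $|k|\le3k_0$ the eigenvalue $\lambda(k)$ is simple, is separated from the remaining ones, and satisfies $\lambda(k)\le-k^4/2$. For small $k_0$ the eigenfunctions $\psi(k,x)$ and $\psi^*(k,x)$ of $L_k$ and of its transpose can be normalized by $\langle U^*,\psi\rangle=\langle\psi^*,\psi\rangle=1$. Choose smooth even cut-off functions with values in $[0,1]$ as follows: $\chi_1=1$ near zero, $\chi=1$ on $\operatorname{supp}\chi_1$, $\operatorname{supp}\chi\subset(-k_0,k_0)$, $\chi_2=1$ on $[-2k_0,2k_0]$, and $\operatorname{supp}\chi_2\subset(-3k_0,3k_0)$. We define
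\[
(J\phi)(x)=\int e^{ikx}\chi_2(k)\psi(k,x)\widehat\phi(k)\,dk,\qquad
\widehat{QV}(k)=\frac{\chi(k)}{2\pi}\int e^{-ikx}\psi^*(k,x)\cdot V(x)\,dx .
\]
These operators preserve real functions, and
\[
QJ=\chi(D),\qquad LJ=J\lambda(D),\qquad QL=\lambda(D)Q .
\]
The letter $B$ stands for any operator whose symbol is smooth, periodic in $x$ and compactly supported in $k$, or for the transpose of such an operator. Examples are $J$ and $Q$. The kernel of $B$ decays faster than any power of $|x-y|$, so $B$ is bounded from $L^p$ to $L^{\tilde p}$ for $p\le\tilde p$.

Let $\psi_0(k,x)=e^{-ikx}J_0e^{ikx}$. By \eqref{NFlin} we have $(L_k-\lambda(k))(\psi-\psi_0)=\cO(k^6)$. Since $\langle U^*,\psi-\psi_0\rangle=0$, this implies $\psi-\psi_0=\cO(k^6)$. Consequently, on functions with spectrum in $[-2k_0,2k_0]$,
\begin{equation}\label{six}
J-J_0,\quad J\chi_1(D)-J_0,\quad1-\chi_1(D),\quad\lambda(D)+\partial_x^4\qquad\text{are of the form }B\partial_x^6 .
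\end{equation}
Moreover, $QV-\chi(D)(U^*\cdot V)=\partial_xBV$, and $1-\chi(D)$ is the derivative of a convolution with an integrable function. Therefore
\begin{equation}\label{QU}
\|QV-U^*\cdot V\|_{\BMO^{-1}}\le C\|V\|_\infty .
\end{equation}
We work in the spaces
\[
X_c=\{\phi\in L^2:\operatorname{supp}\widehat\phi\subset[-k_0,k_0]\},\qquad X_s=\{v\in L^2\cap L^\infty:\chi_1(D)Qv=0\}.
\]
The space $X_s$ is invariant under $e^{tL}$, and $1-JQ$ maps $L^2\cap L^\infty$ into it. On $X_c$ we freely use Bernstein's inequality $\|\partial_x\phi\|_p\le C\|\phi\|_p$. For small $\|\phi\|_\infty$ it gives
\begin{equation}\label{Mest}
\|\cM[\phi]\|_1\le C\|\phi\|_2^2,\quad\|\cM[\phi]\|_p\le C\|\phi\|_\infty\|\phi\|_p,\quad\|\cM'[\phi]Q\|_{L^p\to L^p}\le C\|\phi\|_\infty .
\end{equation}

\subsection{Estimates for the linear semigroup}

Let $S(t)=e^{t\lambda(D)}\chi_2(D)$ and $S_1(t)=S(t)\chi_1(D)$.

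\begin{lemma}\label{lemLin}
{\rm a)} With $\eps=(1+t)^{-1/4}$, the $j$-th derivatives of the kernels of $S(t)$ and $S_1(t)$ are bounded by $C_{j,n}\eps^{j+1}(1+\eps|x|)^{-n}$ for every $n$.

\noindent{\rm b)} We have $|e^{t\lambda(k)}\chi_1(k)-e^{-tk^4}|\le C\min(1,|k|)e^{-tk^4/4}$. The same holds with $1_{[-k_0,k_0]}$ in place of $\chi_1$.

\noindent{\rm c)} There is a $\sigma>0$ with $\|e^{tL}v\|_p\le Ce^{-\sigma t}\|v\|_p$ for $v\in X_s\cap L^p$ and $1\le p\le\infty$.
\end{lemma}

\begin{proof}
The functions $l\mapsto e^{t\lambda(\eps l)}\chi_i(\eps l)$, $t\ge0$, are bounded in the Schwartz space, which gives a). Part b) follows from (H3).

For c) let $P_s=1-J\chi_1(D)Q$. It commutes with $e^{tL}$ and is the identity on $X_s$. In Bloch space it removes the critical eigenvalue for $k$ near zero. The $L_k$ form a compact continuous family of sectorial operators, so by (H2) the norm of $e^{tL}P_s$ on $L^2$ decays exponentially. The Gaussian bounds for parabolic systems \cite[Chapter 9]{Fr} show that $e^{tL}$ is bounded on $L^p$ for $t\le2$, and that its kernel is bounded by $Ce^{ct-|x-y|}$ for $t\ge1$. For $t\ge2$ the kernel of $e^{tL}P_s=e^Le^{(t-2)L}P_se^L$ is thus bounded by $Ce^{-\sigma_1t}$ with some $\sigma_1>0$, and also by $C_ne^{ct}(1+|x-y|)^{-n}$ for every $n$. A geometric mean with a small weight on the second bound gives $Ce^{-\sigma t}(1+|x-y|)^{-2}$.
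\end{proof}

\subsection{Irrelevance of the remaining terms}

For $w=(\phi,v)\in X_c\times X_s$ we make the ansatz
\begin{equation}\label{ansatz}
u=U+J\phi+v+\cM[\phi]=\cU[\phi]+\tilde v,\qquad\tilde v=v+(J-J_0)\phi ,
\end{equation}
and require
\begin{equation}\label{red}
\begin{aligned}
\partial_t\phi&=\lambda(D)\phi+\beta\chi_1(D)\partial_x(\phi_x^2)+Q\cF(w),\\
\partial_tv&=Lv+(1-JQ)\cF(w).
\end{aligned}
\end{equation}
Here $\cF=(1+\cM'[\phi]Q)^{-1}(\cF_1+\cF_2+\cF_3+\cF_4)$, with
\begin{align*}
\cF_1&=\beta(J_0-J\chi_1(D))\partial_x(\phi_x^2),\\
\cF_2&=\cM'[\phi]\bigl(G[\phi]-\lambda(D)\phi-\beta\chi_1(D)\partial_x(\phi_x^2)\bigr),\\
\cF_3&=\Res[\phi]-\Res'[0]\phi,\\
\cF_4&=f(\cU[\phi]+\tilde v)-f(\cU[\phi])-f'(U)\tilde v .
\end{align*}
By \eqref{Mest} this is well defined for $\|\phi\|_\infty+\|v\|_\infty\le\delta_0$, with a small $\delta_0>0$.

Every solution of \eqref{red} gives a solution of \eqref{sys}. Indeed, \eqref{ansatz} and \eqref{red} yield
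\[
\partial_tu=L(J\phi+v)+\beta J\chi_1(D)\partial_x(\phi_x^2)+\cF+\cM'[\phi]\partial_t\phi ,
\]
while \eqref{NF} and \eqref{NFlin} yield
\[
P(\partial_x)u+f(u)=L(J\phi+v)+\beta J_0\partial_x(\phi_x^2)+\cM'[\phi]G[\phi]+\cF_3+\cF_4 .
\]
The right hand sides agree by the definition of $\cF$.

For $0<\eps\le1$ we set
\[
|w|_{p,\eps}=\sum_{j=0}^5\eps^{-j}\|\partial_x^j\phi\|_p+\eps^{-5}\|v\|_p .
\]

\begin{lemma}\label{lemF}
We have $\cF(0)=0$. For every $C_0$ there is a $C$, independent of $\eps$, such that for $w_1,w_2$ in the domain of $\cF$ with $|w_i|_{\infty,\eps}\le C_0\eps$ and for $p\in\{2,\infty\}$,
\begin{align*}
\|\cF(w_1)\|_1&\le C\eps^5|w_1|_{2,\eps}^2,\\
\|\cF(w_1)-\cF(w_2)\|_p&\le C\eps^5(|w_1|_{\infty,\eps}+|w_2|_{\infty,\eps})\,|w_1-w_2|_{p,\eps}.
\end{align*}
\end{lemma}

\begin{proof}
Say that an expression linear in $w$ has order $j$ if its $L^p$-norm is at most $C\eps^j|w|_{p,\eps}$ for $p=2,\infty$. Then $\partial_x^j\phi$ has order $\min(j,5)$, and $\tilde v$ has order five by \eqref{six}. Up to interspersed operators $B$, each $\cF_i$ is a finite sum of products of a bounded smooth coefficient with $n\ge2$ factors, whose orders satisfy
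\begin{equation}\label{count}
j_1+\dots+j_n+n\ge7 .
\end{equation}
For $\cF_1$ and $\cF_2$ this follows from \eqref{six} and $\cM'[0]=0$. In $\cF_3$ the monomials with at least two factors satisfy \eqref{count}, because they have weight at least seven. The others are $\partial_x^j\phi$ with $j\ge6$, multiplied by a coefficient which vanishes at $\phi=0$. Finally, $\cF_4$ is $\tilde v$ times a coefficient which vanishes at $w=0$.

We estimate $n-2$ factors in $L^\infty$, and the other two both in $L^2$, or in $L^\infty$ and $L^p$. By \eqref{count} this produces the factor $\eps^5$. For the difference we exchange one factor, or the coefficient, at a time. The operator $(1+\cM'[\phi]Q)^{-1}$ is uniformly bounded on every $L^p$. Its variation is controlled by the resolvent identity and $\|(\cM'[\phi_1]-\cM'[\phi_2])Q\cF\|_p\le C\|\phi_1-\phi_2\|_p\|\cF\|_\infty$.
\end{proof}

The case $\eps=1$ shows that \eqref{red} has unique local mild solutions in $X_c\times X_s$. They can be continued as long as they stay bounded and $\|\phi\|_\infty+\|v\|_\infty\le\delta_0/C$.

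\section{The nonlinear stability estimates}\label{sec4}

In this section $\eps=\eps(t)=(1+t)^{-1/4}$. For a solution of \eqref{red} on $[0,t_*]$ we use the Carleson norm
\[
[g]^2=\sup_{x_0\in\R,\ \varrho\ge1}\ \frac1\varrho\int_0^{\min(t_*,\varrho^4)}\!\!\int_{|x-x_0|\le\varrho}|g|^2\,dx\,dt
\]
and the quantity
\[
\Theta=\Theta(t_*)=[\phi_x]+\sup_{0\le t\le t_*}\bigl(\eps^{-1}|w(t)|_{\infty,\eps}+|w(t)|_{2,\eps}\bigr).
\]
As long as $\Theta$ is small, Lemma \ref{lemF} gives
\begin{equation}\label{Fdec}
\|\cF(w(t))\|_p\le C\Theta^2\eps^{7-2/p},\qquad p=1,2,\infty .
\end{equation}
All three bounds are integrable in time. We write $\phi=S(t)\phi_0+\phi_1+\partial_xH$, where
\[
\phi_1(t)=\int_0^tS(t-\tau)Q\cF(w(\tau))\,d\tau,\qquad H(t)=\int_0^tS_1(t-\tau)g(\tau)\,d\tau,\qquad g=\beta\phi_x^2 .
\]

\subsection{The initial condition}

By \eqref{Mest} and the contraction principle, $\tilde V+\cM[Q\tilde V]=V_0$ has a solution of norm at most $CE_0$ in $L^2\cap L^\infty$. We take $\phi_0=Q\tilde V$ and $v_0=(1-JQ)\tilde V$, so that \eqref{ansatz} holds at $t=0$. Since $\phi_0=QV_0-Q\cM[\phi_0]$, the estimates \eqref{QU} and \eqref{Mest} show that $\phi_0=h'$ with $\|h\|_{\BMO}\le CE_0$.

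For $I=[x_0-2\varrho,x_0+2\varrho]$ we have the standard inequality
\begin{equation}\label{bmo}
\int|h(x)-h_I|\,(1+|x-x_0|/\varrho)^{-2}dx\le C\varrho\|h\|_{\BMO}.
\end{equation}
Together with Lemma \ref{lemLin}\,a) and the choice $\varrho=1/\eps$ it yields
\[
\|\partial_x^jS(t)\phi_0\|_\infty\le CE_0\eps^{j+1},\qquad\|\partial_x^jS(t)\phi_0\|_2\le CE_0\eps^j .
\]
For the Carleson norm we split $h-h_I=h_1+h_2$ with $h_1=(h-h_I)1_I$. Plancherel's theorem gives $\int_0^\infty\|\partial_x^2S(t)h_1\|_2^2dt\le C\|h_1\|_2^2\le C\varrho E_0^2$. The kernel of $\partial_x^2S(t)$ is bounded by $C|x|^{-3}$, so \eqref{bmo} gives $|\partial_x^2S(t)h_2|\le CE_0\varrho^{-2}$ for $|x-x_0|\le\varrho$. Hence $[\partial_xS(\cdot)\phi_0]\le CE_0$.

\subsection{The irrelevant terms and the damped modes}

Let $0\le j\le5$. Then $\int_0^t(1+\tau)^{-j/4}d\tau\le C\eps^{j-5}$. Splitting the integral for $\phi_1$ at $t/2$ and using \eqref{Fdec}, we find
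\begin{align*}
\|\partial_x^j\phi_1(t)\|_\infty&\le C\eps^{j+1}\int_0^{t/2}\|\cF\|_1d\tau+C\eps^{j-5}\sup_{[t/2,t]}\|\cF\|_\infty\le C\Theta^2\eps^{j+1},\\
\|\partial_x^j\phi_1(t)\|_2&\le C\eps^{j}\int_0^{t/2}\|\cF\|_2\,d\tau+C\eps^{j-5}\sup_{[t/2,t]}\|\cF\|_2\le C\Theta^2\eps^{j}.
\end{align*}
We have $\|\partial_xS(t)\|_{L^1\to L^2}\le Ct^{-3/8}$ and $\int_0^{\varrho^4}t^{-3/4}dt=4\varrho$. Thus Minkowski's inequality gives $[\partial_x\phi_1]\le C\int_0^{t_*}\|\cF\|_1d\tau\le C\Theta^2$. Finally, Lemma \ref{lemLin}\,c) and \eqref{Fdec} give
\[
\|v(t)\|_p\le C(E_0+\Theta^2)\eps^{7-2/p},\qquad p=2,\infty .
\]

\subsection{The marginal term}

For $0\le l\le3$ we have $\|\partial_x^lg\|_\infty\le C\Theta^2\eps^{l+4}$ and $\|\partial_x^lg\|_2\le C\Theta^2\eps^{l+3}$. Let $0\le i\le6$.

{\bf a)} We claim that
\begin{equation}\label{Hest}
\|\partial_x^iH(t)\|_\infty\le C\Theta^2\eps^i,\qquad\|\partial_x^iH(t)\|_2\le C\Theta^2\eps^{i-1}.
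\end{equation}
For $\tau\ge t/2$ we put $i'=\min(i,3)$ derivatives on the kernel and the others on $g$. The time integral of the $L^1$-norm of the kernel is at most $C\eps^{i'-4}$, which gives both bounds for this part.

For $\tau\le t/2$ we put all derivatives on the kernel, which is then bounded by $C\eps^{i+1}(1+\eps|x|)^{-2}$. The $L^2$-bound follows from $\int_0^t\|g\|_2d\tau\le C\Theta^2\eps^{-1}$. For the $L^\infty$-bound we divide $\R$ into intervals $I$ of length $2/\eps$. For each of them $\int_0^t\int_I|g|\le C[\phi_x]^2/\eps$, and summation gives the claim. For $i=0$ this argument uses only bounds on $|g|$.

{\bf b)} To estimate $[\partial_x^2H]$ we fix $x_0$ and $\varrho$, let $g_1=g1_{\{|x-x_0|\le2\varrho\}}$, and split $H=H_1+H_2$ accordingly. By a) we have $\|H_1\|_\infty\le C\Theta^2$. We multiply $\partial_tH_1=\lambda(D)H_1+\chi_1(D)g_1$ by $H_1$ and integrate up to $t_1=\min(t_*,\varrho^4)$. This gives
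\[
\int_0^{t_1}\|\partial_x^2H_1\|_2^2\,dt\le C\sup_{t\le t_1}\|H_1\|_\infty\int_0^{t_1}\|g_1\|_1dt\le C\Theta^4\varrho .
\]
For $|x-x_0|\le\varrho$ and $t\le t_1$ we have
\[
|\partial_x^2H_2(x,t)|\le C\int_0^{t_1}\!\!\int_{|y-x_0|>2\varrho}\frac{|g(y,\tau)|}{|y-x_0|^3}\,dy\,d\tau\le C\Theta^2\varrho^{-2}.
\]
Hence $[\partial_x^2H]\le C\Theta^2$.

\subsection{Closing the estimates}

We have shown $\Theta\le CE_0+C\Theta^2$, with $C$ independent of $t_*$. The function $\Theta$ is continuous for $t_*>0$, and it is at most $CE_0$ for small $t_*$ by the local theory. For small $E_0$ the solution is therefore global, with $\Theta\le2CE_0$. By \eqref{ansatz} and \eqref{Mest} this proves the first part of Theorem \ref{th1}. Since $J\phi=U'\phi+B\phi_x$, we also obtain
\begin{equation}\label{Vphi}
\|V(t)-U'\phi(t)\|_\infty\le CE_0\eps^2 .
\end{equation}

\subsection{Convergence to the limit profile}

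Let $V_0\in L^1$. Then $\phi_0\in L^1$, and we define
\[
M=\int\phi_0\,dx+\int_0^\infty\!\!\int Q\cF\,dx\,d\tau=\int U^*\cdot V_0\,dx+\cO(E_0^2).
\]
Letting $t\to\infty$ in $|S(t)\phi_0(0)|\le CE_0\eps$ shows $|\int\phi_0|\le CE_0$, and so $|M|\le CE_0$. Let $\Gamma(t)$ be the kernel of $e^{-t\partial_x^4}$, and let $\Phi$ be the self-similar solution from Lemma \ref{lemFor}. With $\|h\|_{(t)}=t^{1/8}\|h\|_2+t^{3/8}\|h'\|_2$ we put $d(t)=\|\phi(t)-\Phi(t)\|_{(t)}$. We have
\begin{align*}
\phi-\Phi={}&\bigl(S(t)\phi_0+\phi_1-M\Gamma(t)\bigr)+\beta\int_0^t\partial_x\bigl(S_1(t-\tau)-e^{-(t-\tau)\partial_x^4}\bigr)\Phi_x^2\,d\tau\\
&+\beta\int_0^t\partial_xS_1(t-\tau)(\phi_x^2-\Phi_x^2)\,d\tau .
\end{align*}

The first two terms are bounded in $\|\cdot\|_{(t)}$ and tend to zero. Indeed, for $h\in L^1$ and $\tau\le t/2$ the norm $\|S(t-\tau)h-\Gamma(t)\int h\|_{(t)}$ is at most $C\|h\|_1$. It tends to zero for fixed $\tau$, by Plancherel's theorem and the continuity of $\widehat h$. The part $\tau\ge t/2$ of $\phi_1$ has norm at most $Ct(1+t)^{-5/4}$. So dominated convergence handles the first term. The second is $\cO(\min(1,t^{-1/4}))$ by Lemma \ref{lemLin}\,b) and $\|\Phi_x^2(\tau)\|_2\le C\tau^{-7/8}$.

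Since $\|\phi_x^2-\Phi_x^2\|_2\le CE_0\tau^{-7/8}d(\tau)$, we arrive at
\[
d(t)\le d_0(t)+CE_0\int_0^1(1-s)^{-1/2}s^{-7/8}d(st)\,ds,
\]
with $d_0$ bounded and $d_0(t)\to0$. As $d$ is locally bounded and $E_0$ is small, $d$ is bounded. Taking the limit superior then shows $d(t)\to0$. Hence $\|\phi-\Phi\|_\infty=o(t^{-1/4})$, and \eqref{Vphi} completes the proof of Theorem \ref{th1}.\qed

\section{The instability}\label{sec5}

Now let $\beta\ne0$, and let $\Psi_*$ be the profile from Lemma \ref{lemBack}.

\subsection{Approximation by the limit equation}

Let $\cH=H^{23/4}(\R)\subset W^{5,\infty}$ and $X=\cH\times X_s$. We say that $w=(\phi,v)$ has the state $(\Phi,W)\in X$ at scale $\eps$ if
\[
\phi(x)=\eps\Phi(\eps x),\qquad v=\eps^6W .
\]
We write $\xi=\eps x$ and $T=\eps^4t$. Then
\begin{equation}\label{scale}
\eps^{-1}|w|_{\infty,\eps}+\eps^{-1/2}|w|_{2,\eps}\le C\|(\Phi,W)\|_X .
\end{equation}
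Let $\cS_T$ be the local flow of \eqref{lim} in $\cH$. Let $\cS^\eps_T$ be the flow of \eqref{red} at scale $\eps$, preceded by the projection $\Pi_\eps=1_{[-k_0,k_0]}(\eps D)$ in the first component. The projection serves only to define $\cS_T^\eps$ on open subsets of $X$. It acts trivially on states of solutions of \eqref{red}.

\begin{lemma}\label{lemApp}
Let $\mathcal K\subset\cH$ be a set on which $\cS_T$ is defined and uniformly bounded for $0\le T\le T_0$. For small $\eps$ the same holds for $\cS_T^\eps$ on $\mathcal K\times\{\|W_0\|\le1\}$. On this set the map
\[
(\Phi_0,W_0)\mapsto\cS^\eps_T(\Phi_0,W_0)-(\cS_T\Phi_0,0)
\]
has norm and Lipschitz constant at most $C\eps^{1/8}T^{-1/32}$.
\end{lemma}

\begin{proof}
Let $(\Phi^\eps,W^\eps)$ and $\Phi$ be the two solutions. We work on an interval on which $\|(\Phi^\eps,W^\eps)\|_X\le C_1$, and write $C'$ for constants depending on $C_1$. By Lemma \ref{lemF} and \eqref{scale}, the map $\cF:X\to L^2\cap L^\infty$ has norm and Lipschitz constant at most $C'\eps^{13/2}$ on such states. Lemma \ref{lemLin}\,c) gives
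\[
\|W^\eps(T)\|\le Ce^{-\sigma T/\eps^4}+C'\eps^{1/2}.
\]
With $\lambda_\eps=\eps^{-4}\lambda(\eps D)$ and $\cF_\eps(\xi)=\eps^{-5}(Q\cF)(\xi/\eps)$ we have
\[
\Phi^\eps(T)=e^{T\lambda_\eps}\Pi_\eps\Phi_0+\int_0^Te^{(T-T')\lambda_\eps}\bigl(\beta\chi_1(\eps D)\partial_\xi(\Phi^\eps_\xi)^2+\cF_\eps\bigr)dT' .
\]
The function $\cF_\eps$ has $L^2$-norm at most $C'\eps^2$ and spectrum in $|k|\le k_0/\eps$. So it is bounded by $C'\eps^{1/8}$ in $H^{15/8}$. The semigroup gains the missing $31/8$ derivatives with an integrable singularity. By Lemma \ref{lemLin}\,b), the symbols of $e^{T\lambda_\eps}\Pi_\eps$ and $e^{T\lambda_\eps}\chi_1(\eps D)$ differ from $e^{-Tk^4}$ by at most $C\min(1,|\eps k|^{1/8})e^{-Tk^4/4}$. The quadratic term loses two derivatives. Therefore
\begin{equation}\label{gron}
\|(\Phi^\eps-\Phi)(T)\|_\cH\le C\min(1,\eps^{1/8}T^{-1/32})+C'\eps^{1/8}+C'\!\int_0^T\frac{\|(\Phi^\eps-\Phi)(T')\|_\cH}{(T-T')^{1/2}}\,dT' .
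\end{equation}
The singular Gronwall lemma \cite[Section 7.1]{He} gives the bound $C'\eps^{1/8}T^{-1/32}$. Reinserting it in \eqref{gron} gives the bound $C+C'\eps^{1/8}$, with $C$ independent of $C_1$. Taking $C_1$ large and then $\eps$ small, we reach $T_0$.

Now take two initial conditions at distance $d$. By Gronwall's lemma the solutions stay at distance at most $Cd$, for either flow. We repeat the above estimates for these differences. All inhomogeneous terms acquire a factor $d$. The only new term is a product of one of the errors $(\Phi^\eps-\Phi)_\xi$ with a difference of solutions, and it contributes $C\eps^{1/8}d$. This proves the Lipschitz bound.
\end{proof}

\subsection{Renormalization and proof of Theorem \ref{th2}}

Passing from scale $\eps$ to scale $2\eps$ is described by $\mathcal D(\Phi,W)=(\frac12\Phi(\cdot/2),2^{-6}W)$. Let $t_n=-16^n$. The map $\mathcal R_n=\mathcal D\,\cS^{2^{-n}}_{15/16}$ takes the state at time $t_n$ and scale $2^{-n}$ to the state at time $t_{n-1}$ and scale $2^{-(n-1)}$. The limit map $(\Phi,W)\mapsto\mathcal D(\cS_{15/16}\Phi,0)$ is smooth near its fixed point $Z_*=(\Psi_*,0)$. Let $\mathcal A$ be its derivative there. By Lemma \ref{lemApp},
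\begin{equation}\label{Rn}
\mathcal R_n(Z_*+z)=Z_*+\mathcal Az+\cN_n(z),\qquad\|\cN_n(0)\|\le C2^{-n/8},
\end{equation}
and $\cN_n$ has Lipschitz constant at most $C(2^{-n/8}+\rho)$ on the ball $\|z\|\le\rho$, for small $\rho$ and large $n$.

The operator $\mathcal A$ acts only on the first component. By Duhamel's formula it is the sum of two parts. The first is $\mathcal De^{-\frac{15}{16}\partial_\xi^4}$, whose norm in $\cH$ is at most $2^{-1/2}$, because $\mathcal D$ acts by $\widehat\Phi(k)\mapsto\widehat\Phi(2k)$. The second part is compact. Indeed, for $a\in H^\infty$ the map $\Phi\mapsto\partial_\xi(a\Phi_\xi)$ is compact from $H^{23/4}$ to $H^{11/4}$, and the semigroup regains three derivatives with an integrable singularity. Hence, outside the disc of radius $2^{-1/2}$, the spectrum of $\mathcal A$ consists of isolated eigenvalues of finite multiplicity.

If $\theta>2^{-1/2}$ is not the modulus of an eigenvalue, there are thus complementary spectral projections $P^\pm_\theta$, with $P^+_\theta$ of finite rank, and numbers $\theta_-<\theta<\theta_+$ such that
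\begin{equation}\label{dich}
\|\mathcal A^iP_\theta^-\|\le C\theta_-^i,\qquad\|\mathcal A^{-i}P_\theta^+\|\le C\theta_+^{-i},\qquad i\ge0 .
\end{equation}
We fix such a $\theta\in(1,2^{1/8})$ and consider
\[
z_n=\sum_{i>n}\mathcal A^{i-n-1}P_\theta^-\cN_i(z_i)-\sum_{n_0<i\le n}\mathcal A^{i-n-1}P_\theta^+\cN_i(z_i),\qquad n\ge n_0 .
\]
For large $n_0$, by \eqref{Rn} and \eqref{dich}, the right hand side is a contraction of the unit ball of the norm $\sup_n\theta^n\|z_n\|$. Its fixed point $(z_n^*)$ satisfies $z^*_{n-1}=\mathcal Az_n^*+\cN_n(z_n^*)$. So the $Z_*+z_n^*$ are the states at the times $t_n$ of one solution of \eqref{red} on $(-\infty,t_{n_0}]$.

For $t\in[t_n,t_{n-1}]$ we apply Lemma \ref{lemApp} with initial time $t_{n+1}$ and $T_0=255/256$. It shows that the state at scale $\eps=|t|^{-1/4}$ converges to $Z_*$ for $t\to-\infty$. Since $V=U'\phi+\cO(\eps^2)$, this gives the asymptotic formula in Theorem \ref{th2}.

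By \eqref{scale} and Lemma \ref{lemF} we have $\|\phi_x^2\|_1\le C|t|^{-3/4}$ and $\|\cF\|_1+\|\cF\|_\infty\le C|t|^{-3/2}$. Moreover $w(t)\to0$ in $L^2$, so Duhamel's formula holds with initial time $-\infty$. For $\alpha=\frac14(1-\frac1p)>0$ it yields
\[
\|\phi(t)\|_p\le C\int_{-\infty}^t\Bigl((t-\tau)^{-\frac14-\alpha}|\tau|^{-\frac34}+(t-\tau)^{-\alpha}|\tau|^{-\frac32}\Bigr)d\tau\le C_p|t|^{-\alpha}
\]
and $\|v(t)\|_p\le C|t|^{-3/2}$. With \eqref{ansatz} and \eqref{Mest}, Theorem \ref{th2} follows.\qed

\subsection{A shooting argument}

\begin{lemma}\label{lemShoot}
There are a finite-dimensional space $E\subset\cH\times\{0\}$ and numbers $\eta,c_0,\rho_0>0$ with the following property. Let $0<\rho\le\rho_0$, let $E_\rho=\{y\in E:\|y\|\le\rho\}$, and let $n$ be large in dependence on $\rho$. If $\gamma:E_\rho\to X$ is a continuous family of states at scale $2^{-n}$ with
\[
\|\gamma(y)-Z_*-y\|\le c_0\rho ,
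\]
then for some $y$ the solution starting from $\gamma(y)$ satisfies \eqref{escape}.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(2^{-1/2},1)$ which is not the modulus of an eigenvalue. Let $P^\pm=P^\pm_\vartheta$ and $E=P^+X=\mathcal AE$, and put $c_0=1/(4\max\|P^\pm\|)$. For $\zeta\in P^-X$ with $\|\zeta\|\le\rho_0$ we solve
\[
e_j=\mathcal A^{n-j}\zeta+\sum_{j<i\le n}\mathcal A^{i-j-1}P^-d_i-\sum_{n_1<i\le j}\mathcal A^{i-j-1}P^+d_i,\qquad n_1\le j\le n,
\]
where $d_i=\cN_i(z_i^*+e_i)-\cN_i(z_i^*)$. If $n_1\ge n_0$ is large and $\rho_0$ is small, the right hand side is a contraction in the norm $\max_j\vartheta^{j-n}\|e_j\|$ on a ball of radius $C\|\zeta\|$. Its contraction constant is as small as we wish, uniformly in $n$. We obtain an orbit $Z_*+z_j^*+e_j$ with
\[
P^-e_n=\zeta,\qquad\|e_{n_1}\|\le C\vartheta^{n-n_1}\|\zeta\| ,
\]
and $h_n(\zeta)=P^+e_n$ is continuous with $\|h_n(\zeta)\|\le\|\zeta\|$.

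For large $n_1$ the perturbation $V(t_{n_1})$ from Theorem \ref{th2} is nonzero and belongs to $L^2$. So $U+V(t_{n_1})$ has a distance $2\eta>0$ in $L^\infty$ from the compact set of translates of $U$. For large $n$ all the above orbits therefore satisfy \eqref{escape}.

It remains to find one of them in the given family. Let $\|z_n^*\|\le c_0\rho$ and $r(y)=\gamma(y)-Z_*-z_n^*-y$. Then $\|P^\pm r(y)\|\le\rho/2$. By Brouwer's theorem the map $y\mapsto h_n(P^-r(y))-P^+r(y)$ has a fixed point in $E_\rho$. For this $y$, the state $\gamma(y)$ is the initial point of the orbit with $\zeta=P^-r(y)$.
\end{proof}

Let $\mathcal B$ be the set of real functions with Fourier transform in $C_c^\infty$. Their derivatives are dense in $\cH$. We identify $E$ with a subspace of $\cH$ and fix a linear map $E\ni y\mapsto b_y\in\mathcal B$ with $\|b_y'-y\|_\cH\le c_0\|y\|/3$. Given $\delta>0$, we fix $\rho\le\rho_0$ such that
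\begin{equation}\label{by}
\|b_y'\|_{\BMO^{-1}}\le\delta\qquad\text{for }y\in E_\rho .
\end{equation}
Both parts of Theorem \ref{th3} are proved by letting small oscillations generate the remaining part $\Psi_*$ of the state.

\subsection{Oscillating phases and proof of Theorem \ref{th3}\,a)}

\begin{lemma}\label{lemOsc}
Let $r>2$. There are $T_0>0$ and $\Phi^o\in\mathcal B$ with $\|\Phi^o\|_{\dot F^{-1}_{\infty,r}}\le\delta$ such that the solutions $\cS_T(b_y'+\Phi^o)$, $y\in E_\rho$, exist and are uniformly bounded in $\cH$ on $[0,T_0]$, and
\[
\|\cS_{T_0}(b_y'+\Phi^o)-\Psi_*-b_y'\|_\cH\le c_0\rho/3 .
\]
\end{lemma}

\begin{proof}
With $\beta\Phi=g_\xi$, equation \eqref{lim} becomes
\[
g=e^{-T\partial_\xi^4}g(0)+I[\kappa^2],\qquad\kappa=g_{\xi\xi},\qquad I[h]=\int_0^Te^{-(T-T')\partial_\xi^4}h(T')\,dT' .
\]

{\bf a)} The functions $(a^2)'$ with $a\in\mathcal B$ are dense in $\cH$. Indeed, for $h\in C_c^\infty$ take $a=\chi(\xi/\varrho)\sqrt{c+h}$ with $c>\|h\|_\infty$. Then $(a^2)'\to h'$ for $\varrho\to\infty$, and $a$ can be approximated by elements of $\mathcal B$. We can therefore fix $a\in\mathcal B$ and a small $T_0$ such that the solutions $\bar g$ with $\bar g(0)=\beta b_y+a^2/4$ are smooth on $[0,T_0]$ and satisfy $\|\beta^{-1}\bar g_\xi(T_0)-\Psi_*-b_y'\|_\cH\le c_0\rho/4$. We put $\bar\kappa=\bar g_{\xi\xi}$ and
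\[
g^o=\frac1{\sqrt n}\sum_{j=n+1}^{2n}a(\xi)\cos(\Lambda_j\xi),\qquad\Lambda_j=4^j,\qquad\Phi^o=\beta^{-1}g^o_\xi .
\]
Then $\|\Phi^o\|_{\dot F^{-1}_{\infty,r}}\le Cn^{1/r-1/2}\to0$. Let $g$ be the solution with $g(0)=\beta b_y+g^o$. It suffices to show that it exists up to $T_0$ and that $g_\xi(T_0)\to\bar g_\xi(T_0)$ in $\cH$ for $n\to\infty$. All estimates below are uniform in $y$.

{\bf b)} We use the Banach algebra $\bA$ with norm $\|\widehat h\|_1+\|\widehat h\|_2$. Minkowski's inequality gives, on every interval $[0,T]$,
\begin{equation}\label{Iest}
\|I[h]\|_{L^\infty\bA}\le\|h\|_{L^1\bA},\qquad\|\partial_\xi^2I[h]\|_{L^2\bA}\le\|h\|_{L^1\bA}.
\end{equation}
Write $\kappa^o=\partial_\xi^2e^{-T\partial_\xi^4}g^o=n^{-1/2}\sum_j\kappa_j$. We have $\|\kappa_j\|_\bA\le C\theta_j$, where $\theta_j=\Lambda_j^2e^{-c\Lambda_j^4T}$ with some $c>0$, and $\int_0^\infty\theta_i\theta_j\,dT\le C16^{-|i-j|}$. So $\kappa^o$ is bounded in $L^2\bA$ and tends to zero in $L^1\bA$.

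We split $(\kappa^o)^2=\omega+\sum_j\omega_j$. Here $\omega$ has its spectrum in a fixed bounded interval, and $\omega_j$ has its spectrum in $\Lambda_j/2\le|k|\le3\Lambda_j$, with $\|\omega_j\|_\bA\le Cn^{-1}\Lambda_j^2\theta_j$. After decreasing $c$ we get $\|\partial_\xi^2I[\omega_j]\|_\bA\le Cn^{-1}\theta_j$. The sum of these terms is $\cO(n^{-1/2})$ in $L^2\bA$, and so is the sum of the $I[\omega_j]$.

The part $\omega$ satisfies $\|\omega\|_\bA\le Cn^{-1}\sum_j\theta_j^2$. It is thus bounded in $L^1\bA$ and concentrates at $T=0$. Moreover,
\[
\int_0^\infty\widehat\omega(k,T)\,dT=\frac1{2n}\sum_j\int\frac{l^2(k-l)^2}{l^4+(k-l)^4}\,\widehat a(l-\Lambda_j)\,\widehat a(k-l+\Lambda_j)\,dl\ \longrightarrow\ \frac14\widehat{a^2}(k)
\]
uniformly in $k$. Consequently
\[
r_n=I[(\kappa^o)^2+2\kappa^o\bar\kappa]-\tfrac14e^{-T\partial_\xi^4}a^2
\]
and $\partial_\xi^2r_n$ tend to zero in $L^2((0,T_0),\bA)$.

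{\bf c)} The function $z=\kappa-\kappa^o-\bar\kappa$ is the second derivative of
\begin{equation}\label{zeq}
g-e^{-T\partial_\xi^4}g^o-\bar g=r_n+I[2(\kappa^o+\bar\kappa)z+z^2].
\end{equation}
We divide $[0,T_0]$ into a bounded number of intervals $[s_i,s_{i+1}]$ on which $2(\kappa^o+\bar\kappa)$ has $L^2\bA$-norm at most $1/2$. By \eqref{Iest}, the quantity $Y(T)=\|z\|_{L^2((0,T),\bA)}$ satisfies
\[
Y(T)\le o(1)+CY(s_i)+\tfrac12Y(T)+Y(T)^2\qquad\text{for }s_i\le T\le s_{i+1}.
\]
Continuity and induction on $i$ give $Y=o(1)$ as long as the solution exists. The energy estimate in $\cH$ gives
\[
\frac d{dT}\|\Phi\|_\cH^2+2\|\Phi_{\xi\xi}\|_\cH^2\le C\|\kappa\|_\infty\|\Phi_\xi\|_\cH^2\le\|\Phi_{\xi\xi}\|_\cH^2+C\|\kappa\|_\infty^2\|\Phi\|_\cH^2 .
\]
Hence the solution exists on $[0,T_0]$, with a bound depending on $n$ but not on $y$.

By \eqref{zeq}, both $g-\bar g$ and $\kappa-\bar\kappa$ tend to zero in $L^2((T_0/4,T_0/2),\bA)$. So $\|g_\xi-\bar g_\xi\|_{H^1}=o(1)$ at some time in $(T_0/4,T_0/2)$. The nonlinearity of \eqref{lim} is smooth from $H^1$ to $H^{-2}$. Thus \eqref{lim} is locally well posed in $H^1$, and by parabolic smoothing its flow at positive times is locally Lipschitz from $H^1$ to $\cH$. This gives the convergence at time $T_0$.
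\end{proof}

We keep this $\Phi^o$ fixed and let $\eps=2^{-n}\to0$. By Lemmas \ref{lemApp} and \ref{lemOsc}, the family $\gamma(y)=\cS^\eps_{T_0}(b_y'+\Phi^o,0)$ satisfies the assumptions of Lemma \ref{lemShoot}. So \eqref{escape} holds for one of the Schwartz functions
\[
V_0=J\phi_0+\cM[\phi_0],\qquad\phi_0(x)=\eps(b_y'+\Phi^o)(\eps x).
\]
We have $\|V_0\|_p+\|V_0\|_\infty\le C\eps^{1-1/p}$ and $QV_0=\phi_0+Q\cM[\phi_0]$. By \eqref{QU} and \eqref{Mest}, the difference $U^*\cdot V_0-\phi_0$ is $\cO(\eps)$ in $\BMO^{-1}$. By \eqref{by} and scale invariance, $\|\phi_0\|_{\dot F^{-1}_{\infty,r}}\le C\delta$. Since $\eta$ does not depend on $\delta$, part a) is proved.\qed

\subsection{Damped oscillations and proof of Theorem \ref{th3}\,b)}

For smooth periodic $e$ with $\langle U^*,e\rangle=0$ the function $e^{tL_0}e$ decays exponentially. We consider the quadratic forms
\begin{equation}\label{ct}
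c_t(e)=\frac12\int_0^t\bigl\langle U^*,f''(U)(e^{\tau L_0}e,e^{\tau L_0}e)\bigr\rangle\,d\tau,\qquad0\le t\le\infty .
\end{equation}
For \eqref{GL} we have $c_\infty\ne0$, see Appendix \ref{appB}. Since $c_\infty$ changes sign under the reflection, it is indefinite. So there are $e_\pm$ with $c_\infty(a_+e_++a_-e_-)=a_+^2-a_-^2$ for all real $a_\pm$. Every element of $C_c^\infty$ is a difference of two squares of such functions. We can thus choose functions $a_\pm\in\mathcal B$ with $\|a_+^2-a_-^2-\Psi_*\|_\cH\le c_0\rho/3$. Let $e(x,\xi)=a_+(\xi)e_+(x)+a_-(\xi)e_-(x)$ and $\eps=2^{-n}$. We solve \eqref{red} with
\[
\phi_0(x)=\eps b_y'(\eps x),\qquad v_0=(1-JQ)e^\eps,\qquad e^\eps(x)=\sqrt\eps\,e(x,\eps x).
\]
The function $Qe^\eps$ has spectrum in $|k|\le C\eps$, and $\|Qe^\eps\|_2\le C\eps$ because $\langle\psi^*(k),e_\pm\rangle=\cO(k)$. In particular $Qv_0=0$. By \eqref{QU} and \eqref{by}, the corresponding $V_0$ satisfies
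\[
\|V_0\|_p+\|V_0\|_\infty\le C\eps^{1/2-1/p},\qquad\|U^*\cdot V_0\|_{\BMO^{-1}}\le\delta+C\sqrt\eps .
\]

Let $0\le t\le t_*=(\log\eps)^2$, and write $\lesssim$ for bounds up to powers of $t_*$. Since the nonlinearity is at least quadratic, the solution exists on this interval and satisfies $\|w\|_\infty\lesssim\sqrt\eps$ and $\|w\|_2\lesssim1$. Duhamel's formula and $\|(e^{tL_k}-e^{tL_0})e_\pm\|\lesssim|k|$ then give
\[
\|\phi\|_2+\|v-\sqrt\eps\,(e^{tL_0}e)(x,\eps x)\|_2\lesssim\sqrt\eps .
\]
Hence $\cF$ equals $\frac\eps2f''(U)(e^{tL_0}e,e^{tL_0}e)(x,\eps x)$ up to an error $\lesssim\eps$ in $L^2$, and also $\|\phi_x^2\|_2\lesssim\eps$. Integrating the equation for $\phi$, we find at scale $\eps$
\begin{equation}\label{layer}
\|\Phi-b_y'-c_t(e(\cdot,\xi))\|_{L^2_\xi}\lesssim\sqrt\eps .
\end{equation}

This estimate also holds in $\cH$. To see this, replace $\cF$ by its Taylor polynomial of degree $20$ and perform $20$ Picard iterations, starting from the linear solution. The result differs from $w$ by $\lesssim\eps^{10}$ in $L^2$. All operations involved preserve the property of having spectrum within a distance $\cO(\eps)$ of $(2\pi/\ell)\mathbb Z$. Thus $\phi$ is the sum of a function with spectrum in $|k|\le C\eps$ and an element of $X_c$ of norm $\lesssim\eps^{10}$. For the first part the rescaled $L^2$- and $\cH$-norms are equivalent, and the second part is negligible.

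In particular $\Phi$ is bounded in $\cH$. By Lemma \ref{lemF} we have, in $L^2\cap L^\infty$,
\[
\|\cF(\phi,0)\|\le C\eps^{13/2},\qquad\|\cF(\phi,v)-\cF(\phi,0)\|\lesssim\sqrt\eps\,\|v\| ,
\]
where the second bound uses the lemma at scale one. Lemma \ref{lemLin}\,c) gives $\|v(t_*)\|\le Ce^{-\sigma t_*/2}+C\eps^{13/2}$. The state at time $t_*$ is therefore $(b_y'+a_+^2-a_-^2,0)+o(1)$ in $X$, uniformly in $y$, and it depends continuously on $y$. Lemma \ref{lemShoot} completes the proof.\qed

\appendix

\section{The self-similar profiles}\label{appA}

The decaying profiles were constructed in \cite[Appendix A]{GSWZ}. We need them in the following form.

\begin{lemma}\label{lemFor}
For small $|M|$ the equation
\[
\Phi(t)=M\Gamma(t)+\beta\int_0^t\partial_xe^{-(t-\tau)\partial_x^4}\Phi_x^2(\tau)\,d\tau
\]
has a solution $\Phi=t^{-1/4}\Psi_M(xt^{-1/4})$ with
\[
\sup_{t>0}\bigl(t^{1/8}\|\Phi\|_2+t^{3/8}\|\Phi_x\|_2+t^{1/2}\|\Phi_x\|_\infty\bigr)\le C|M| .
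\]
\end{lemma}

\begin{proof}
In this norm $\|\Phi_x^2(\tau)\|_2$ is controlled by $\tau^{-7/8}$. We have $\int_0^t(t-\tau)^{-\alpha}\tau^{-7/8}d\tau=Ct^{1/8-\alpha}$ for $\alpha=\frac14,\frac12,\frac58$. So the right hand side is a contraction on a small ball. The equation and the norm are scale invariant, hence the fixed point is self-similar.
\end{proof}

\begin{lemma}\label{lemBack}
There is a positive, nonincreasing, rapidly decaying $F\in C^1([0,\infty))$ with
\begin{equation}\label{Feq}
-\tfrac14F'+k^3F=K*K,\qquad K(k)=|k|F(|k|).
\end{equation}
For $\beta\ne0$ the formula $\widehat\Psi_*(k)=i\beta^{-1}\operatorname{sgn}(k)F(|k|)$ defines a real function $\Psi_*\in H^\infty$, and $|t|^{-1/4}\Psi_*(x|t|^{-1/4})$ solves \eqref{lim} for $t<0$.
\end{lemma}

\begin{proof}
Inserting $\widehat\Phi(k,t)=\widehat\Psi_*(k|t|^{1/4})$ in \eqref{lim} gives \eqref{Feq}. We solve this equation in the form
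\[
F=\cQ F,\qquad(\cQ F)(k)=4\int_k^\infty e^{k^4-s^4}(K*K)(s)\,ds .
\]
We work with continuous functions on $[0,\infty)$ and the norm $\|F\|=\sup_k(1+k)^2|F(k)|$. Let $\mathcal C$ be the closed convex cone of nonnegative nonincreasing functions.

We use Krasnosel'skii's theorem in the following form, cf.\ \cite[Proposition 2.1 and Remark 2.1]{FLN}. Let $\cQ:\mathcal C\to\mathcal C$ be continuous and compact with $\cQ0=0$, let $0<r_1<r_2$, and let $F_0\in\mathcal C\setminus\{0\}$. Suppose that $F\ne\tau\cQ F$ for $\|F\|=r_1$ and $0\le\tau\le1$, and that $F\ne\cQ F+\tau F_0$ for $\|F\|=r_2$ and $\tau\ge0$. Then $\cQ$ has a fixed point with $r_1<\|F\|<r_2$.

{\bf a)} We have $\|K*K\|_\infty\le\|K\|_2^2\le C\|F\|^2$, and so
\begin{equation}\label{Qbd}
(1+k)^3|\cQ F(k)|+|(\cQ F)'(k)|\le C\|K\|_2^2\le C\|F\|^2 .
\end{equation}
Thus the quadratic map $\cQ$ is continuous and compact, and the first condition holds for small $r_1$.

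{\bf b)} For $F\in\mathcal C$ and $s>0$ we have $(K*K)(s)=s^3Y(s)$, where
\[
Y(s)=\int|y|\,|1-y|\,F(s|y|)\,F(s|1-y|)\,dy
\]
is nonincreasing. Since $\cQ F(k)=\int_0^\infty e^{-\sigma}Y((k^4+\sigma)^{1/4})\,d\sigma$, the cone is invariant.

{\bf c)} Let $0\ne F\in\mathcal C$ solve $F=\cQ F+\tau e^{-k}$ with $\tau\ge0$. We show that $\|F\|\le C$. If $F>0$ on $[0,k_1)$, then $\cQ F>0$ on $[0,2k_1)$. So $F$ is positive everywhere. Moreover,
\begin{equation}\label{low}
F(1)\ge4e^{-15}\iint_{1\le y+z\le2}K(y)K(z)\,dy\,dz .
\end{equation}
First we keep only the region $0\le y\le1$, $1-y\le z\le1$. There $K(z)\ge zF(1)$, and $\int_{1-y}^1z\,dz\ge y/2$. Dividing by $F(1)$ gives $\int_0^1y^2F(y)\,dy\le C$. By monotonicity,
\[
F(k)\le Ck^{-3}\quad\text{for }0<k\le1,\qquad\text{and}\qquad\tau\le eF(1)\le C .
\]
Next we keep only the region $y\ge2$, $1-y\le z\le2-y$ in \eqref{low}. There $K(z)\ge|z|F(y)$, and $\int|z|\,dz=y-\frac32\ge y/4$. This gives $\int_2^\infty y^2F(y)^2dy\le C$.

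We split $K=K_1+K_2$ with $K_1=K1_{[-1,1]}$. The last two bounds show
\[
\|K_2\|_2\le C,\qquad\|K_1\|_1\le2\int_0^1k\min(F(0),Ck^{-3})\,dk\le CF(0)^{1/3}.
\]
By Young's inequality,
\[
F(0)=\tau+4\int_0^\infty e^{-s^4}(K*K)(s)\,ds\le C+C(\|K_1\|_1+\|K_2\|_2)^2\le C+CF(0)^{2/3}.
\]
So $F(0)\le C$ and $\|K\|_2\le C$, and \eqref{Qbd} gives $\|F\|\le C$. The second condition therefore holds for large $r_2$, and we obtain a positive fixed point.

{\bf d)} By \eqref{Qbd} the fixed point satisfies $F\le C(1+k)^{-j}$ with $j=3$. Such a bound with $j\ge3$ implies $K*K\le C(1+|k|)^{1-j}$, and hence $F\le C(1+k)^{-j-2}$. So $F$ decays rapidly.
\end{proof}

\section{The hypotheses in two examples}\label{appB}

{\bf i)} For \eqref{GL} we identify $\mathbb C$ with $\R^2$ and let $R$ be the complex conjugation. With $A=A_q(1+V_r+iV_i)$ the linearization becomes
\[
\partial_tV_r=\partial_x^2V_r-2(1-q^2)V_r-2q\partial_xV_i,\qquad\partial_tV_i=\partial_x^2V_i+2q\partial_xV_r .
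\]
So $L_k$ is self-adjoint and has the eigenvalues $\lambda_\pm(k+jq)$, $j\in\mathbb Z$, where
\begin{equation}\label{disp}
\lambda_\pm(k)=-(1-q^2)-k^2\pm\sqrt{(1-q^2)^2+4q^2k^2}.
\end{equation}
For $q^2=1/3$ we have $\lambda_+(k)<0$ for $k\ne0$ and $\lambda_+(k)=-\frac34k^4+\cO(k^6)$. This gives (H2) and (H3). The coefficient of $-k^2$ in $\lambda_+$ is $(1-3q^2)/(1-q^2)$. Applying $q\partial_q$ to it gives $2\beta=-3$.

The integrand in \eqref{ct}, including the factor $1/2$, is $-\frac4{3q}$ times the mean value of $V_rV_i$. For the initial condition $V_r=V_i=\cos qx$ the linearized equations show that this mean value equals $\frac12e^{-2t}$. Hence $c_\infty=-1/(3q)\ne0$.

\medskip
{\bf ii)} Consider the Swift-Hohenberg equation $\partial_tu=-(1+\partial_x^2)^2u+\mu^2u-u^3$, with $R=1$. For small $\mu>0$ and $q$ near $\pm1/\sqrt3$ it has even equilibria
\[
U=2\mu\sqrt{(1-q^2)/3}\,\cos\theta+\cO(\mu^2),\qquad\theta=(1+\mu q/2)x,
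\]
which depend smoothly on $(\mu,q)$ as functions of $\theta$. We use the reduction to the two critical Bloch modes, cf.\ \cite{CE,Mi}. Put $k=\mu l/2$. For $|l|\ge2$ and $|k|\le\pi/\ell$ we have $L_k\le-(1+(\partial_x+ik)^2)^2+\mu^2<0$.

For $|l|\le2$ all but two eigenvalues are negative and bounded away from zero. The term of order $\mu$ in $L_k$ is diagonal in the Fourier basis and vanishes on $e^{\pm i\theta}$. So the two small eigenvalues are those of a smooth matrix
\[
\mu^2\begin{pmatrix}-(1-q^2)-l^2-2ql&-(1-q^2)\\-(1-q^2)&-(1-q^2)-l^2+2ql\end{pmatrix}+\cO(\mu^3).
\]
They equal $\mu^2\Lambda_\pm(l,q,\mu)$, with smooth functions $\Lambda_\pm$ which reduce to \eqref{disp} at $\mu=0$. The function $\Lambda_+$ is even in $l$ and vanishes at $l=0$. By the implicit function theorem, $\partial_l^2\Lambda_+(0,q,\mu)$ has simple zeros $q=\pm1/\sqrt3+\cO(\mu)$. At these values $\Lambda_+/l^4$ is uniformly close to the negative function $\lambda_+(l)/l^4$ on $|l|\le2$. Hence (H1)--(H3) hold there, and $\beta\ne0$ because the zeros are simple.

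\end{document}
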